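\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{A short proof of the classification of radial exterior solutions to 3D energy critical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider radial solutions to energy critical wave equations in three space dimensions, defined outside a light cone. Shen proved that the solutions which approach a given finite-energy free wave in both time directions form a one-parameter family. We give a short proof of this theorem under the same assumptions. After we subtract a reference solution and multiply by the radius, the problem becomes a Volterra equation with an integrable Lipschitz constant, and the parameter becomes the value of the unknown at spatial infinity. Existence, uniqueness and maximal extension then follow as they do for an ordinary differential equation.
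\end{abstract}

\section{Introduction}

\subsection{Background}

This work concerns radial solutions of the energy critical wave equation
\[
 \left\{\begin{array}{ll} \partial_t^2 u - \Delta u = F(x,t,u), & (x,t) \in \Rm^3\times \Rm; \\ (u,u_t)|_{t=0} = (u_0,u_1)\in \dot{H}^1\times L^2(\Rm^3), & \end{array} \right.\qquad (CP1)
\]
whose model nonlinearities are $F=\pm u^5$. We ask to what extent a solution in an exterior region $|x|>|t|+R$ is determined by the radiation it emits there as $t\to\pm\infty$.

The case of zero radiation was studied first. Duyckaerts--Kenig--Merle \cite{se} showed that such solutions of the focusing equation are stationary, a key step in their proof of radial soliton resolution. In higher dimensions, radial non-radiative solutions were classified and maximally extended by Collot--Duyckaerts--Kenig--Merle \cite{cdkm}; see also Li--Shen--Wang \cite{lsw5d} for dimension five. C\^ote--Laurent \cite{cl} described the small non-radial ones in dimensions three and five.

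Shen \cite{shen} answered the question for an arbitrary radial radiation of finite energy in dimension three: exactly one real parameter remains free. This is harder than the non-radiative case, because the solutions may decay barely faster than $|x|^{-1/2}$, while the parameter is the coefficient of a term of size $|x|^{-1}$. The original proof is the only one of the general statement that we know of. Our purpose is to give a simpler one.

\subsection{Basic concepts}

We use the setting of \cite{shen}.

\paragraph{Assumptions} The nonlinearity is measurable and has the following two properties.
\begin{itemize}
 \item[(A1)] It is radial in $x$.
 \item[(A2)] For some constant $\gamma>0$,
 \[
  |F(x,t,u)| \leq \gamma |u|^5, \qquad |F(x,t,u)-F(x,t,v)| \leq \gamma (u^4+v^4)|u-v|.
 \]
\end{itemize}
For a function $u$, we abbreviate $F(x,t,u(x,t))$ to $F(u)$.

\paragraph{Notations} Radial functions are written as functions of $P=(r,t)$, where $r=|x|$. All double integrals are taken with respect to the plane measure $dr\,dt$. For $R\geq 0$ we set
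\[
 \Omega_R=\{(r,t): r>|t|+R\}, \qquad \Omega_\infty=\emptyset, \qquad Q(P)=\{(r',t'): r'>r+|t'-t|\}.
\]
Thus $Q(P)$ is the exterior region with vertex $P$, and
\begin{equation}\label{nested}
 P\in\Omega_R \quad\Longrightarrow\quad \Omega_{r+|t|}\subset Q(P)\subset \Omega_R .
\end{equation}
The characteristic function of $\Omega_R$ is $\chi_R$, and $\chi_R u$ is zero outside $\Omega_R$ whether or not $u$ is defined there. We write $\Box=\partial_t^2-\Delta$, $\vec u=(u,u_t)$, $Y(I)=L^5(I;L^{10}(\Rm^3))$, $Y=Y(\Rm)$, $L^1L^2=L^1(\Rm;L^2(\Rm^3))$ and
\[
 \|(u_0,u_1)\|_{\Hc_R}^2=\int_{|x|>R}\left(|\nabla u_0|^2+|u_1|^2\right)dx .
\]
The letter $C$ denotes absolute constants.

\paragraph{Exterior solutions} A \emph{finite-energy solution} of $\Box u=f$ is a function given by Duhamel's formula with initial data in $\dot H^1\times L^2$. A function $u$ on $\Omega_R$ is an \emph{exterior solution} to (CP1) if $\chi_Ru\in Y(J)$ for all bounded intervals $J$, and $u$ is the restriction of a finite-energy solution of $\Box\tilde u=\chi_RF(u)$. If $u$ is radial, we may take $\tilde u$ radial by averaging over rotations.

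\paragraph{Asymptotically equivalent solutions} Two functions $u,v$ are \emph{$R$-weakly asymptotically equivalent} if
\[
 \lim_{t\to\pm\infty}\|\vec u(t)-\vec v(t)\|_{\Hc_{|t|+R}}=0 .
\]
When $R=0$ they are simply called asymptotically equivalent. Given a free wave $w_L$, we let $\Ec_R$ be the set of radial exterior solutions in $\Omega_R$ that are $R$-weakly asymptotically equivalent to $w_L$. By finite speed of propagation, an element of $\Ec_R$ restricts to an element of $\Ec_{R'}$ for every $R'>R$.

\subsection{Goal and main result}

We prove the following statement, which is \cite[Theorem 1.1]{shen}. The symbol $0^-$ is regarded as smaller than $0$.

\begin{theorem}[One-parameter family]\label{main}
Assume (A1) and (A2), and let $w_L$ be a radial free wave of finite energy. There is a family $\{(u^\alpha,R_\alpha)\}_{\alpha\in\Rm}$ with the following properties.
\begin{itemize}
 \item[(i)] For each $\alpha$, one of two alternatives holds:
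 \begin{itemize}
  \item[(a)] $R_\alpha=0^-$ and $u^\alpha\in\Ec_0$;
  \item[(b)] $R_\alpha\geq0$, the function $u^\alpha$ is defined in $\Omega_{R_\alpha}$, it belongs to $\Ec_R$ for all $R>R_\alpha$, and $\|\chi_{R_\alpha}u^\alpha\|_Y=+\infty$.
 \end{itemize}
 \item[(ii)] If $R\geq0$ and $u\in\Ec_R$, there is exactly one $\alpha$, the characteristic number of $u$, such that $R>R_\alpha$ and $u=u^\alpha$ in $\Omega_R$.
 \item[(iii)] For all $\alpha,\beta\in\Rm$,
 \[
  \lim_{R\to+\infty}R^{1/2}\sup_{t\in\Rm}\left\|\vec u^{\,\alpha}(t)-\vec u^{\,\beta}(t)-\left((\alpha-\beta)|x|^{-1},0\right)\right\|_{\Hc_{|t|+R}}=0 .
 \]
\end{itemize}
\end{theorem}

\noindent The paper \cite{shen} also applies this classification to non-radiative solutions and to scattering in the whole space, under further assumptions on $F$. We do not reprove those applications.

\subsection{Ideas and main tools}

We fix one solution $v$ with the prescribed radiation and take $z=r(u-v)$ as the unknown. Far from the origin, the equation and both radiation conditions are together equivalent to
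\[
 z(P)=\alpha-\frac12\iint_{Q(P)}r'\left[F(v+z/r')-F(v)\right]dr'dt' .
\]
By \eqref{nested} this equation is of Volterra type: it can be solved on $\Omega_R$ as $R$ decreases from infinity. For $|z|\leq M$, the Lipschitz constant of the integrand is at most a multiple of $v^4+M^4r^{-4}$. This function is integrable, by a short application of Hardy's inequality. We may therefore work with the supremum norm of $z$, and no rate of decay of $v$ is needed.

The proof in \cite{shen} works with the radiation profiles of the initial data. It develops $l^2$ estimates on dyadic channels and a discrete Gronwall inequality, and runs three contraction arguments in spaces of profiles. It then proves uniqueness near infinity, uniqueness towards the interior, and finiteness of the energy at the maximal radius by separate arguments. Here one small-data contraction produces $v$, a Neumann series shows that $z$ is bounded, and the rest is the Picard--Lindel\"of argument. The external facts we use are d'Alembert's formula, Hardy's inequality and one Strichartz estimate.

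Several ingredients come from earlier work.
\begin{itemize}
 \item Radiation profiles go back to Friedlander \cite{friedlander}. The formulas of Subsection \ref{sec:free} are known; see \cite{lsw,shen,shenbubble}.
 \item The operator $\K$ below is, up to normalization, an explicit radial form of the non-radiative right inverse of $\Box$ constructed by C\^ote--Laurent \cite{cl}. They also use that inverse in a small-data contraction like the one that gives $v$.
 \item Lemma \ref{L4} also follows from the radial $L^2L^\infty$ estimate of Klainerman--Machedon \cite{km}. Lemma \ref{finite Y} is proved as in \cite[Lemma 2.5]{shen}.
 \item Measuring the parameter relative to a fixed solution is Shen's idea. Volterra equations from infinity are classical for ordinary differential equations, and \cite[Section 5]{shen} uses one for stationary solutions.
\end{itemize}
Our contribution is the reduction of the whole time-dependent problem to such an equation.

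\subsection{Structure of this work}

Section 2 solves the linear problem with prescribed radiation. Section 3 gives two integrability properties of radial solutions. Section 4 derives the Volterra equation and proves Theorem \ref{main}.

\section{Preliminary Results}

\subsection{Strichartz estimates}

A finite-energy solution of $\Box u=f$ satisfies, on any interval $I\ni0$ (see Ginibre--Velo \cite{gv}),
\begin{equation}\label{strichartz}
 \sup_{t\in I}\|\vec u(t)\|_{\Hc_0}+\|u\|_{Y(I)}\leq C\left(\|\vec u(0)\|_{\Hc_0}+\|f\|_{L^1(I;L^2)}\right).
\end{equation}
H\"older's inequality gives $\|u^4\varphi\|_{L^1L^2}\leq\|u\|_Y^4\|\varphi\|_Y$, and hence
\begin{equation}\label{holder}
 \|F(u)-F(v)\|_{L^1L^2}\leq\gamma\left(\|u\|_Y^4+\|v\|_Y^4\right)\|u-v\|_Y .
\end{equation}
Direct integration, and the Cauchy--Schwarz inequality in $r$ for radial $f$, give
\begin{gather}
 \|\chi_R\,r^{-1}\|_Y\simeq\|(r^{-1},0)\|_{\Hc_R}\simeq R^{-1/2}, \label{one over r}\\
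 \iint_{\Omega_0\setminus\Omega_R}r|f|\leq R^{1/2}\|f\|_{L^1L^2}. \label{strip}
\end{gather}
In particular $\chi_0r^{-1}\notin Y$. Finally, if $\chi_Ru\in Y$, then $\|\chi_{R'}u\|_Y\to0$ as $R'\to\infty$, by dominated convergence.

\subsection{Radiation profiles}\label{sec:free}

By d'Alembert's formula for $ru$, the radial free waves of finite energy are exactly the functions
\[
 W_G(r,t)=\frac1r\int_{t-r}^{t+r}G(s)\,ds,\qquad G\in L^2(\Rm).
\]
The profile $G$ is given by $2G(\pm r)=(ru_0)'\pm ru_1$. For $w=ru$ we have $r^2u_r^2=w_r^2-(w^2/r)_r$, so
\[
 \|\vec W_G(t)\|_{\Hc_a}^2=8\pi\int_{|s-t|>a}G^2\,ds+\frac{4\pi}{a}\left(\int_{t-a}^{t+a}G\,ds\right)^2 .
\]
The last term is absent when $a=0$. It tends to zero uniformly in $t$ as $a\to\infty$, as one sees by approximating $G$ in $L^2$ by compactly supported functions. Taking $a=|t|+R$, we get
\begin{equation}\label{channel}
\begin{aligned}
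 \lim_{t\to-\infty}\|\vec W_G(t)\|_{\Hc_{|t|+R}}^2&=8\pi\int_R^\infty G^2\,ds,\\
 \lim_{t\to+\infty}\|\vec W_G(t)\|_{\Hc_{|t|+R}}^2&=8\pi\int_{-\infty}^{-R} G^2\,ds .
\end{aligned}
\end{equation}

Now let $f\in L^1L^2$ be radial. The free wave with data $(0,f(\cdot,\tau))$ at time $\tau$ has the profile
\[
 g^\tau(s)=\tfrac12(s-\tau)f(|s-\tau|,\tau),\qquad \int_\Rm\|g^\tau\|_{L^2}\,d\tau=(8\pi)^{-1/2}\|f\|_{L^1L^2}.
\]
By Duhamel's formula, the radial finite-energy solutions of $\Box u=f$ are therefore given by
\begin{equation}\label{duhamel}
 \vec u(t)=\vec W_{G^t}(t),\qquad G^t=G^0+\int_0^tg^\tau\,d\tau,
\end{equation}
with $G^0\in L^2(\Rm)$ arbitrary. The limits $G^{\pm\infty}$ exist in $L^2$, and $\vec u(t)-\vec W_{G^{\pm\infty}}(t)\to0$ in $\dot H^1\times L^2$ as $t\to\pm\infty$.

\subsection{Linear solutions with prescribed radiation}

For radial $f\in L^1L^2$ and $P=(r,t)\in\Omega_0$, define
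\[
 \K f(P)=\frac1{2r}\iint_{\Omega_0\setminus Q(P)}r'f(r',t')\,dr'dt' .
\]
The integral converges absolutely, by \eqref{nested} and \eqref{strip}.

\begin{lemma}\label{linear}
Let $R\geq0$, and let $f\in L^1L^2$ be radial and vanish outside $\Omega_R$. Consider the radial finite-energy solutions of $\Box u=f$ that are $R$-weakly asymptotically equivalent to $w_L$. Their restrictions to $\Omega_R$ are exactly the functions
\[
 w_L+c/r+\K f,
\]
where $c\in\Rm$ is arbitrary if $R>0$, and $c=0$ if $R=0$. Moreover,
\begin{equation}\label{K bound}
 \sup_{t\in\Rm}\|(\K f,\partial_t\K f)(t)\|_{\Hc_{|t|}}+\|\chi_0\K f\|_Y\leq C\|f\|_{L^1L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $w_L=0$. By \eqref{channel}, the solution \eqref{duhamel} is $R$-weakly asymptotically equivalent to zero if and only if $G^{-\infty}=0$ on $(R,\infty)$ and $G^{+\infty}=0$ on $(-\infty,-R)$. Equivalently,
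\begin{equation}\label{profile}
 G^t(s)=\int_{-\infty}^tg^\tau(s)\,d\tau\quad(s>R),\qquad G^t(s)=-\int_t^\infty g^\tau(s)\,d\tau\quad(s<-R).
\end{equation}
This determines $G^0$ outside $[-R,R]$ and leaves it free on $[-R,R]$.

By the support of $f$, the profile $g^\tau$ vanishes outside the two half-lines $s-\tau>R+|\tau|$ and $\tau-s>R+|\tau|$. These lie in $(R,\infty)$ and $(-\infty,-R)$ respectively. In particular $c=\int_{-R}^RG^t\,ds$ does not depend on $t$. For $(r,t)\in\Omega_R$ the interval $(t-r,t+r)$ contains $[-R,R]$, so
\[
 ru(r,t)=c+\int_{-\infty}^t\int_R^{t+r}g^\tau(s)\,ds\,d\tau-\int_t^\infty\int_{t-r}^{-R}g^\tau(s)\,ds\,d\tau .
\]
In both integrals we substitute $r'=|s-\tau|$ and obtain
\[
 ru(r,t)=c+\frac12\iint_{R+|\tau|<r'<r+|t-\tau|}r'f(r',\tau)\,dr'd\tau=c+r\,\K f(r,t).
\]
This proves the first assertion.

For the second, apply the first with $R=0$. Then \eqref{profile} gives $\|G^0\|_{L^2}\leq C\|f\|_{L^1L^2}$, and \eqref{K bound} follows from \eqref{strichartz}.
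\end{proof}

\section{Decay of Radial Solutions}

\begin{lemma}\label{L4}
If $u$ is a radial finite-energy solution of $\Box u=f$ with $f\in L^1L^2$, then
\[
 \iint_{\Omega_0}u^4\,dr\,dt<\infty .
\]
\end{lemma}

\begin{proof}
In the notation of \eqref{duhamel}, put $G^*=|G^0|+\int_\Rm|g^\tau|\,d\tau\in L^2(\Rm)$. For $|t|<r$ we have
\[
 |u(r,t)|\leq H(r):=\frac1r\int_{-2r}^{2r}G^*(s)\,ds .
\]
The Cauchy--Schwarz inequality gives $rH(r)^2\leq4\|G^*\|_{L^2}^2$, and Hardy's inequality gives $H\in L^2(0,\infty)$. Hence
\[
 \iint_{\Omega_0}u^4\leq\int_0^\infty2rH^4\,dr\leq8\|G^*\|_{L^2}^2\|H\|_{L^2}^2<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{finite Y}
If $u\in\Ec_R$, then $\chi_Ru\in Y$.
\end{lemma}

\begin{proof}
Let $u_L$ be the free wave with the same initial data as $u$, and let $R'>R$. The function $y(T)=\|\chi_{R'}u\|_{Y([-T,T])}$ is finite and continuous, and $y(0)=0$. Finite speed of propagation and \eqref{strichartz} give
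\[
 y(T)\leq\|\chi_{R'}u_L\|_Y+C\gamma\,y(T)^5 .
\]
We fix $R'$ so large that the first term on the right is small. A continuity argument then bounds $y$, so $\chi_{R'}u\in Y$.

It remains to treat $\Omega_R\setminus\Omega_{R'}$ for $|t|\geq1$. Since $u$ is $R$-weakly asymptotically equivalent to $w_L$, the norm $\|\vec u(t)\|_{\Hc_{|t|+R}}$ is bounded by some constant $A$. Thus $|u(r,t)|\leq\int_r^\infty|u_r|\,dr'\leq Ar^{-1/2}$ in $\Omega_R$, and
\[
 \left(\int_{|t|+R}^{|t|+R'}u^{10}r^2\,dr\right)^{1/2}\leq A^5(R'-R)^{1/2}|t|^{-3/2}.
\]
The right side is integrable over $|t|\geq1$.
\end{proof}

\begin{corollary}\label{integral form}
Let $R\geq0$. A radial function $u$ on $\Omega_R$ belongs to $\Ec_R$ if and only if $\chi_Ru\in Y$ and, for some constant $c$,
\begin{equation}\label{u equation}
 u=w_L+c/r+\K(\chi_RF(u))\qquad\text{in }\Omega_R .
\end{equation}
In that case $\iint_{\Omega_R}u^4<\infty$.
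\end{corollary}

\begin{proof}
If $u\in\Ec_R$, then $\chi_Ru\in Y$ by Lemma \ref{finite Y}. If $\chi_Ru\in Y$, then $f=\chi_RF(u)\in L^1L^2$, so Lemmas \ref{linear} and \ref{L4} apply and give all the assertions. When $R=0$, equation \eqref{u equation} forces $c=0$, because its other terms lie in $Y$ on $\Omega_0$ and $r^{-1}$ does not.
\end{proof}

\section{One-parameter Family}

\subsection{The characteristic number}

\paragraph{A reference solution} Choose $\eps>0$ with $32C\gamma\eps^4\leq1/2$, where $C$ is the constant in \eqref{K bound}. Then choose $\rho>0$ with $\|\chi_\rho w_L\|_Y\leq\eps$. By \eqref{holder} and \eqref{K bound}, the right side of
\begin{equation}\label{v equation}
 v=w_L+\K(\chi_\rho F(v))
\end{equation}
is a contraction on the set of radial functions on $\Omega_\rho$ with $\|\chi_\rho v\|_Y\leq2\eps$. Let $v$ be its fixed point, extended to all of $\Omega_0$ by the same formula. By Lemma \ref{linear} with $R=0$, the function $v$ is the restriction of a finite-energy solution with source in $L^1L^2$. Hence \eqref{strichartz} and Lemma \ref{L4} give
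\[
 \chi_0v\in Y,\qquad \iint_{\Omega_0}v^4<\infty .
\]

\paragraph{The Volterra equation} For a function $z$, set
\[
 N(z)=\frac r2\left[F(v+z/r)-\chi_\rho F(v)\right].
\]
The function $N(0)$ vanishes in $\Omega_\rho$, so it is integrable over $\Omega_0$ by \eqref{strip}. By (A2), wherever $|z|,|\tilde z|\leq M$ we have
\begin{equation}\label{lipschitz}
 |N(z)|\leq k_M,\qquad|N(z)-N(\tilde z)|\leq k_M|z-\tilde z|,
\end{equation}
where
\[
 k_M=8\gamma(1+M)\left(v^4+M^4r^{-4}\right)+|N(0)|\in L^1(\Omega_R)\qquad\text{for every }R>0 .
\]
Given $\alpha\in\Rm$, we consider the equation
\begin{equation}\label{volterra}
 z(P)=\alpha-\iint_{Q(P)}N(z). \tag{$V_\alpha$}
\end{equation}
A \emph{solution in $\Omega_R$} is a measurable function that is bounded in $\Omega_{R'}$ for each $R'>R$ and satisfies \eqref{volterra} at every $P\in\Omega_R$. A solution determines $\alpha$, since
\begin{equation}\label{limit}
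 \sup_{\Omega_{R'}}|z-\alpha|\leq\iint_{\Omega_{R'}}|N(z)|\longrightarrow0\qquad(R'\to\infty).
\end{equation}

\begin{proposition}\label{equivalence}
Let $R\geq0$, let $u$ be a radial function on $\Omega_R$ with $\chi_Ru\in Y$, and put $z=r(u-v)$. Then $u\in\Ec_R$ if and only if $z$ solves \eqref{volterra} in $\Omega_R$ for some $\alpha$. In that case $z$ is bounded in all of $\Omega_R$.
\end{proposition}

\begin{proof}
We subtract \eqref{v equation} from \eqref{u equation}. For $P\in\Omega_R$, the part of the resulting integral that lies over $\Omega_0\setminus\Omega_R$ does not depend on $P$. So by Corollary \ref{integral form}, $u\in\Ec_R$ if and only if, for some constant $c$,
\begin{equation}\label{z equation}
 z(P)=c+\iint_{\Omega_R\setminus Q(P)}N(z),\qquad P\in\Omega_R .
\end{equation}
Suppose that $z$ is essentially bounded in some $\Omega_{R'}$ with $R'>R$. Then $N(z)$ is integrable over $\Omega_{R'}$ by \eqref{lipschitz}, and over $\Omega_R\setminus\Omega_{R'}$ by \eqref{holder} and \eqref{strip}. Consequently \eqref{z equation} and \eqref{volterra} are the same equation, with $\alpha=c+\iint_{\Omega_R}N(z)$, and either one shows that $z$ is bounded in $\Omega_R$.

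Solutions of \eqref{volterra} are bounded in $\Omega_{R'}$ by definition. It only remains to show that $u\in\Ec_R$ also implies this for large $R'$. Take $R'>\max\{R,\rho\}$ and put $k=\frac\gamma2(u^4+v^4)$, so that $|N(z)|\leq k|z|$ in $\Omega_{R'}$. Since $u\in\Ec_{R'}$, equation \eqref{z equation} holds in $\Omega_{R'}$ with some constant $c'$. It gives
\[
 |z|\leq|c'|+\T|z|,\qquad\text{where}\quad \T\zeta(P)=\iint_{\Omega_{R'}\setminus Q(P)}k\zeta=r\,\K(2\chi_{R'}k\zeta/r)(P).
\]
The operator $\T$ is linear and positive. By its definition, and by \eqref{K bound} with H\"older's inequality, it satisfies the two bounds
\begin{align*}
 \sup_{\Omega_{R'}}|\T\zeta|&\leq\Big(\iint_{\Omega_{R'}}k\Big)\sup_{\Omega_{R'}}|\zeta|,\\
 \|\chi_{R'}r^{-1}\T\zeta\|_Y&\leq C\gamma\left(\|\chi_{R'}u\|_Y^4+\|\chi_{R'}v\|_Y^4\right)\|\chi_{R'}r^{-1}\zeta\|_Y .
\end{align*}
By Corollary \ref{integral form}, $k$ is integrable over $\Omega_R$, so both factors are at most $1/2$ when $R'$ is large. Iteration and the first bound give
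\[
 |z|\leq|c'|\sum_{j=0}^{n-1}\T^j1+\T^n|z|\leq2|c'|+\T^n|z| .
\]
The second bound gives $\|\chi_{R'}r^{-1}\T^n|z|\|_Y\leq2^{-n}\|\chi_{R'}(u-v)\|_Y\to0$. Therefore $|z|\leq2|c'|$ almost everywhere in $\Omega_{R'}$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lemma}\label{picard}
Fix $\alpha\in\Rm$.
\begin{itemize}
 \item[(i)] Let $0<R\leq\infty$. A bounded solution of \eqref{volterra} in $\Omega_R$ extends to a bounded solution in $\Omega_{R'}$ for some $R'\in(0,R)$. In particular, taking $R=\infty$, a bounded solution exists in some exterior region.
 \item[(ii)] Two solutions of \eqref{volterra} agree in their common domain.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z$ be the given solution, which is the empty function if $R=\infty$. Put $M=|\alpha|+\iint_{\Omega_R}|N(z)|+1$, and choose $R'\in(0,R)$ with
\[
 \iint_{\Omega_{R'}\setminus\Omega_R}k_M\leq\frac12 .
\]
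Consider the measurable functions on $\Omega_{R'}$ that equal $z$ in $\Omega_R$ and are bounded by $M$. They form a nonempty complete metric space under the uniform distance. By \eqref{nested} and \eqref{lipschitz}, the right side of \eqref{volterra} maps this space into itself with Lipschitz constant at most $1/2$. Its fixed point is the extension.

(ii) It suffices to compare two solutions $z,\tilde z$ in a region $\Omega_R$, $R>0$, where both are bounded by some $M$. Choose $\infty=R_0>R_1>\dots>R_n=R$ so that the integral of $k_M$ over each $\Omega_{R_{j+1}}\setminus\Omega_{R_j}$ is at most $1/2$. If $z=\tilde z$ in $\Omega_{R_j}$, then \eqref{nested} and \eqref{lipschitz} give
\[
 \sup_{\Omega_{R_{j+1}}}|z-\tilde z|\leq\frac12\sup_{\Omega_{R_{j+1}}}|z-\tilde z|,
\]
so $z=\tilde z$ in $\Omega_{R_{j+1}}$. The induction starts from $\Omega_{R_0}=\emptyset$.
\end{proof}

\subsection{The maximal domain}

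\begin{proof}[Proof of Theorem \ref{main}, parts (i) and (ii)]
Let $R_\alpha^*$ be the infimum of the radii $R>0$ for which \eqref{volterra} has a bounded solution in $\Omega_R$. By Lemma \ref{picard}, $R_\alpha^*$ is finite and these solutions combine into a single solution $z^\alpha$ in $\Omega_{R_\alpha^*}$. We define
\[
 u^\alpha=v+z^\alpha/r .
\]
For $R>R_\alpha^*$ we have $\chi_Ru^\alpha\in Y$ by \eqref{one over r}, so $u^\alpha\in\Ec_R$ by Proposition \ref{equivalence}.

If $\|\chi_{R_\alpha^*}u^\alpha\|_Y=\infty$, then alternative (b) holds with $R_\alpha=R_\alpha^*$. Otherwise Proposition \ref{equivalence} applies at the radius $R_\alpha^*$ itself. It shows that $u^\alpha\in\Ec_{R_\alpha^*}$ and that $z^\alpha$ is bounded in $\Omega_{R_\alpha^*}$. If $R_\alpha^*$ were positive, Lemma \ref{picard}(i) would contradict its definition. Thus $R_\alpha^*=0$, and alternative (a) holds with $R_\alpha=0^-$. This proves (i).

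Now let $u\in\Ec_R$. By Lemma \ref{finite Y} and Proposition \ref{equivalence}, $r(u-v)$ is a bounded solution of \eqref{volterra} in $\Omega_R$ for some $\alpha$. Hence $R\geq R_\alpha^*$, and $u=u^\alpha$ in $\Omega_R$ by Lemma \ref{picard}(ii). In case (b), equality $R=R_\alpha^*$ is excluded because $\chi_Ru\in Y$. So $R>R_\alpha$ in both cases. The number $\alpha$ is unique by \eqref{limit}. This proves (ii).
\end{proof}

\subsection{Asymptotic behaviour}

\begin{proof}[Proof of Theorem \ref{main}, part (iii)]
Fix $R_1>\max\{R_\alpha^*,R_\beta^*\}$ and a bound $M$ for $|z^\alpha|$ and $|z^\beta|$ in $\Omega_{R_1}$. For $R\geq R_1$, put $h_R=\chi_R(F(u^\alpha)-F(u^\beta))$. In $\Omega_R$ we have $N(z^\alpha)-N(z^\beta)=\frac r2h_R$. Subtracting $(V_\beta)$ from \eqref{volterra} therefore gives
\[
 u^\alpha-u^\beta-\frac{\alpha-\beta}r=\K h_R-\frac{c_R}r\quad\text{in }\Omega_R,\qquad c_R=\iint_{\Omega_R}\left(N(z^\alpha)-N(z^\beta)\right).
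\]
By \eqref{one over r} and \eqref{K bound}, the quantity whose limit is taken in (iii) is at most
\[
 C\left(|c_R|+R^{1/2}\|h_R\|_{L^1L^2}\right).
\]
We have $|c_R|\leq2\iint_{\Omega_R}k_M\to0$ as $R\to\infty$. Also $|u^\alpha-u^\beta|\leq2M/r$ in $\Omega_{R_1}$, so \eqref{holder} and \eqref{one over r} give
\[
 R^{1/2}\|h_R\|_{L^1L^2}\leq C\gamma M\left(\|\chi_Ru^\alpha\|_Y^4+\|\chi_Ru^\beta\|_Y^4\right)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $w_L=0$ and that $F=F(r,u)$ does not depend on time. Then $v=0$, and $z^\alpha(r,t+t_0)$ solves \eqref{volterra} in $\Omega_{R_\alpha^*+|t_0|}$. By Lemma \ref{picard}(ii), $z^\alpha$ is independent of time, and \eqref{volterra} becomes
\[
 z(r)=\alpha-\int_r^\infty(s-r)\,s\,F(s,z(s)/s)\,ds .
\]
This is the integral form of the radial equation $-\Delta u=F(r,u)$ with $ru\to\alpha$ at infinity. We thus recover the fact, proved in \cite{se,shen}, that radial non-radiative solutions are stationary.
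\end{remark}

\end{document}
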